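\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib,setspace}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Yours for the asking:\ An optimal auction for regret averse bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
What a losing bidder regrets depends on what she finds out, and the seller decides what she finds out.
We derive the revenue maximising auction, over all rules and all forms of ex-post feedback, for bidders with independent and regularly distributed values who anticipate the regret of losing.
The optimal auction shows each loser that she could have had the object for exactly her own bid.
It excludes no one, pools an interval of values, causes no regret in equilibrium, and earns strictly more than first-price, second-price and soft-floor auctions.
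When bidders cannot escape feedback by staying away, we give a necessary and sufficient condition for the seller to extract the entire surplus.
Any positive degree of regret aversion suffices once there are enough bidders.
\end{abstract}

\setstretch{1.2}
\newpage

\begin{quote}
He that is robb'd, not wanting what is stol'n,\\
Let him not know't, and he's not robb'd at all.
\end{quote}

William Shakespeare, \emph{Othello}

\section{Introduction}

Ruth is bidding for a painting in a sealed-bid auction.
It is worth \pounds800 to her.
She thinks of offering \pounds600, a bid that wins about half the time.
If she wins, she is \pounds200 ahead.
If she loses and hears nothing more, she can tell herself that the painting probably went for a fortune.
Shading her bid looks attractive.

Now suppose that the auctioneer writes to every loser.
His letter to Ruth shows that, had she filled in her form differently, the painting would have been hers for exactly \pounds600.
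Ruth is regret averse, and the missed \pounds200 stings.
If a pound of regret weighs as much with her as a pound of profit, then the prospect of the letter cancels the whole gain from shading.

Sam also bids \pounds600, but in his case that is just what the painting is worth.
If he loses he gets the same letter, and it does not trouble him at all.
The auctioneer cannot tell Ruth from Sam, and he does not need to.
His letter is a tax that falls only on those who understate their value.

The idea behind this story is taken from \citet{CFN}.
They point out that the ex-post information of a regret averse individual depends both on her own choice and on the choices of others, so that an option can be attractive simply because it shelters her from news.
In their regret game the shelter is removed by other people, as a by-product of their own risk taking.
In an auction, the shelter is a low bid.
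Rival bids determine whether a bidder loses, and the seller determines what she then learns.
Unlike the players of the regret game, he can remove the shelter on purpose, and he can do so differently for each bid.

We use this observation to answer a question that the regret game does not address:\ which auction maximises revenue when bidders are regret averse?
\citet{Myerson} gave the answer for standard bidders.
His method does not carry over as it stands.
Two auctions that allocate and charge identically in equilibrium can give different incentives, because regret depends on feedback and on options that nobody chooses.

Regret has been studied in particular auction formats since \citet{EW}, building on \citet{Bell} and \citet{LS}.
\citet{EK} and \citet{FO} show how announcing the winning bid raises bids in a first-price auction.
The latter find that subjects anticipate the regret of losing but not the regret of overpaying.\footnote{The evidence is not unanimous. \citet{EK} find support for both kinds of regret, while \citet{KMZ} find no systematic effect of feedback in one-shot auctions.}
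The closest work to ours is \citet{Soft}.
They study the \emph{soft-floor} auction, in which bidders may accept an opening price and compete under second-price rules, with lower bids considered under first-price rules if nobody accepts.
When bidders regret losing, this format is more profitable than the standard optimal auctions and permits a lower reserve price.
To our knowledge, the optimal auction itself has not been characterised.

We characterise it for any number of bidders, who may differ both in their value distributions and in their regret aversion.
The first step is a replacement for revenue equivalence.
With standard preferences, a bidder's information rent grows with her value at rate $x$, her probability of winning.
With a coefficient of regret aversion $\kappa$, the seller can reduce this rate to $\max\{x-\kappa(1-x),0\}$, and no auction can reduce the rent further (Proposition~\ref{prop:rent}).
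So any winning probability up to $\kappa/(1+\kappa)$ can be handed out free of rent.

Theorem~\ref{thm:main} then gives the optimal auction.
Low values are ranked as they are, intermediate values are pooled, and high values are ranked by a modified virtual value.
There is no reserve price.
Winners pay their bid up to a threshold, and a blend of first and second prices above it.
The gain can be large.
With two uniform bidders and $\kappa=1$, revenue is 45\% above Myerson's.

These results allow a bidder to protect herself by staying away.
But a lesson of the regret game is that abstaining need not keep the news out.\footnote{The Dutch postcode lottery, in which people without a ticket discover whether they would have won, is a well known example \citep{ZP}.}
Theorem~\ref{thm:captive} shows that a seller who can reach abstainers is able to take the entire surplus, with an ordinary-looking first-price auction, precisely when one explicit condition holds.
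For $n$ uniform bidders the condition is $\kappa(n-1)\geq1$.
In contrast to \citet{CM}, values are independent and no bidder ever pays more than her value in equilibrium.

Some further debts should be recorded.
Our main measure of regret follows \citet{BDL}.
Virtual values and the pooling of types are due to \citet{Myerson}.
Revenue that is non-linear in the winning probability also arises in \citet{GMSZ}, there because of non-expected utility.
Finally, regret acts in our model like the limited penalties of \citet{MZ}, with the difference that our seller never verifies anyone's type.

Section~\ref{sec:auction} sets out the model and derives the optimal auction.
Section~\ref{sec:ext} turns to bidders who cannot escape feedback and to the regret of winners.
Section~\ref{sec:conc} concludes, and the Appendix contains the proofs.

\section{Auctions with Regret}\label{sec:auction}

We first describe the auctions from which the seller can choose.
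We then find the smallest rent that he must leave to bidders, and use it to solve his problem.

\subsection{The model}

A seller has one object, which is worth nothing to him.
Bidders $i=1,\dots,n$ have independent private values $v_i\in[0,1]$.
The distribution $F_i$ of $v_i$ has a continuous and strictly positive density $f_i$.

An \emph{auction} gives each bidder a set of messages $M_i$.
Given the messages $m=(m_1,\dots,m_n)$ and a random draw $\omega$ that is independent of the values, it specifies for each bidder an allocation $q_i(m,\omega)\in\{0,1\}$, a bounded payment $t_i(m,\omega)$, and \emph{feedback} $s_i(m,\omega)$.
We require that $\sum_i q_i\leq1$ and that $s_i$ reveals at least $q_i$ and $t_i$.
The seller commits to the auction, and its rules are common knowledge.\footnote{All spaces are standard Borel and all maps are measurable, so the supremum in \eqref{eq:H} is universally measurable. Bidders may randomise. A dynamic auction is covered by letting messages be plans and letting feedback be everything the bidder observes.}

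Fix the strategies of bidder $i$'s rivals.
After sending $m_i$ and seeing $s_i$, she forms a posterior about $(m_{-i},\omega)$ by Bayes' rule.
By independence, this posterior does not depend on her own value $v$.
With hindsight, the best she could have done is
\begin{equation}\label{eq:H}
H_i=\max\Big\{0,\ \sup_{m_i'\in M_i}\E\big[\,v\,q_i(m_i',m_{-i},\omega)-t_i(m_i',m_{-i},\omega)\ \big|\ m_i,s_i\big]\Big\},
\end{equation}
where the zero stands for staying away.
Her \emph{regret} is $R_i=H_i-(vq_i-t_i)\geq0$, and her total payoff is
\begin{equation}\label{eq:payoff}
vq_i-t_i-\kappa_i(1-q_i)R_i-\gamma_i\,q_iR_i .
\end{equation}
Here $\kappa_i>0$ is her aversion to regret when she loses, and $\gamma_i\geq0$ is her aversion to regret when she wins.
Our main case is $\gamma_i=0$ for all $i$, which we call \emph{loser regret}.

We refer to \eqref{eq:H} as the \emph{expected benchmark}.
One may prefer the view of \citet{CFN} that an alternative is regretted only if its outcome is known.
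This is captured by the \emph{certain benchmark}, which replaces the conditional expectation in \eqref{eq:H} with the conditional essential infimum.
Our results hold under either benchmark unless we say otherwise.
In a first-price auction with an announced winning bid $w$, both give a loser the familiar regret $(v-w)^+$, where $z^+=\max\{z,0\}$.

A bidder who stays away hears nothing and has a total payoff of zero.
In an \emph{equilibrium}, each type of each bidder maximises her expected total payoff, with staying away as one of her options.\footnote{Under loser regret, the option to stay away places no restriction on first-price, second-price or soft-floor auctions. In each of them, bidding one's value (or making no bid when it is below the reserve) guarantees a non-negative payoff and no loser regret.}
The seller chooses an auction and an equilibrium to maximise expected revenue.

Given an equilibrium, let $x_i(v)$ be the probability that type $v$ of bidder $i$ wins.
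Let $u_i(v)$ be the expectation of her material payoff $vq_i-t_i$, and let $U_i(v)$ be the expectation of \eqref{eq:payoff}.
Finally, define
\[
\lambda_i=\frac{\kappa_i}{1+\kappa_i},\qquad g_i(x)=x-\kappa_i(1-x)=(1+\kappa_i)(x-\lambda_i),
\]
and
\begin{equation}\label{eq:rho}
\rho_i(v)=\int_0^v g_i\big(x_i(w)\big)^+\,dw .
\end{equation}

\subsection{Information rents}

Suppose that a bidder imitates a type whose value is one unit below hers and who wins with probability $x$.
Compared with that type, she gains one unit when she wins, and she regrets at most one unit more when she loses.
Her advantage is therefore at least $g_i(x)$.
To hold her to this bound, the seller must show her, whenever she loses, a sure way in which she could have won.
To avoid hurting the honest type, that way must be no bargain for the honest type.
The following auction does both.

\paragraph{The near miss auction.}
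Start from any \emph{monotone allocation rule}.
This is a possibly random rule that picks at most one winner from bids in $[0,1]$, in such a way that, for each realisation of its randomness and of the other bids, raising a winning bid keeps it winning.
Bidder $i$'s \emph{critical bid} $c_i$ is the infimum of her winning bids, and is set to $1$ if there are none.
Let $x_i(b)$ be the probability that a bid of $b$ wins when all rivals bid their values, and define $\rho_i$ by \eqref{eq:rho}.

The seller also gives each bidder her own \emph{wheel}.
This is a circle of circumference $4$ with a hidden point $\xi_i$, drawn uniformly and independently of everything else.
The rules are as follows.

\begin{enumerate}
\item Each bidder either makes a bid in $[0,1]$ or picks a point on her wheel.
\item If anyone picks a point, the lowest numbered bidder to do so gets the object. She pays the arc distance from her point to her hidden point, and nobody else pays.
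\item Otherwise the allocation rule is applied. Losers pay nothing, and a winner who bid $b$ pays
\begin{equation}\label{eq:price}
\big(1-\theta_i(b)\big)\,b+\theta_i(b)\,c_i,\qquad\text{where}\quad\theta_i(b)=\frac{\rho_i(b)}{\int_0^b x_i(w)\,dw}\in[0,1]
\end{equation}
and $0/0$ is read as $0$.
\item A loser who bid $b$ is shown a point of her wheel at distance exactly $b$ from $\xi_i$, on either side of it with equal probability. We call this point her \emph{hint}.
\end{enumerate}

Picking a point blindly costs $1$ on average, so nobody wants to do it.
The wheel is there to be regretted.
The hint proves to a loser that she could have bought the object for her own bid, and it does not point her to anything cheaper.\footnote{Nothing changes if all bids and hints are published afterwards. The wheels are independent, and the proof below shows that a truthful loser has nothing to regret whatever she learns about rival bids.}

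\begin{proposition}\label{prop:rent}
\leavevmode
\begin{enumerate}
\item In every equilibrium of every auction, and for all $\gamma_i\geq0$, we have $u_i(v)\geq U_i(v)\geq\rho_i(v)$ for all $i$ and $v$.
\item Under loser regret, truthful bidding is an equilibrium of the near miss auction built on any monotone allocation rule. In this equilibrium $u_i=U_i=\rho_i$, and no loser has any regret.
\end{enumerate}
\end{proposition}

Appendix~\ref{app:rent} has the proof.
Part 1 uses no revelation principle and puts no limit on side bets, fees or prizes.
Its force comes from the fact that there is only one object to miss, so that regret can rise at most one-for-one with value.

\subsection{The optimal auction}

Define the \emph{regret-adjusted virtual value}
\[
\varphi_i(v)=v-(1+\kappa_i)\frac{1-F_i(v)}{f_i(v)} .
\]
We call bidder $i$ \emph{regular} if $\varphi_i$ is strictly increasing, which is the case whenever her hazard rate is non-decreasing.
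For a regular bidder and a \emph{level} $a_i\in[0,1]$, put $\bar a_i=\varphi_i^{-1}(a_i)$ and define her \emph{score}
\begin{equation}\label{eq:score}
\psi_i(v;a_i)=\begin{cases}
v, & \text{if } v<a_i,\\
a_i, & \text{if } a_i\leq v\leq\bar a_i,\\
\varphi_i(v), & \text{if } v>\bar a_i.
\end{cases}
\end{equation}
We call $[a_i,\bar a_i]$ her \emph{pool}.
A \emph{scoring rule} gives the object to the bid with the highest score and breaks ties by a randomly drawn priority order.
If the highest score is zero, the rule may instead leave the object unsold with some probability.

\begin{theorem}\label{thm:main}
Suppose that bidders are regular and have loser regret.
\begin{enumerate}
\item The maximal revenue over all auctions and equilibria is
\[
\Pi^*=\min_{a\in[0,1]^n}\Big\{\E\big[\max_i\psi_i(v_i;a_i)\big]+\sum_i\lambda_i\,\E\big[v_i-\psi_i(v_i;a_i)\big]\Big\}.
\]
\item There are levels $a_i\in[0,1)$ and a monotone scoring rule under which every type in bidder $i$'s pool wins with probability exactly $\lambda_i$. The near miss auction built on any such rule earns $\Pi^*$. In it, every positive value wins with positive probability, and winners who bid at most $\bar a_i$ pay their bid.
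\item Every equilibrium that earns $\Pi^*$ has these same winning probabilities for almost all types, and almost surely no loser regret. In particular, an equilibrium earns strictly less than $\Pi^*$ if some $x_i$ vanishes on an interval, or is strictly increasing wherever it is positive.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}, and the reasoning runs as follows.
While a type wins with probability below $\lambda_i$, serving her more often creates no rent, and so the seller counts her full value.
This is why exclusion disappears.
Once she wins with probability above $\lambda_i$, each further increase gives higher types $1+\kappa_i$ times the usual rent, since they both win more and regret less.
The seller then counts only $\varphi_i(v)$.
In between lies an interval of types whom he is glad to serve up to probability $\lambda_i$ and no further.

Part 3 shows that first-price, second-price and soft-floor auctions all fall strictly short, whatever the reserve, the floor and the feedback, in any symmetric equilibrium in which bids rise strictly with value.
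The optimum does keep one feature of the soft floor, namely that first-price rules apply below a threshold and second-price elements appear above it.
And where \citet{Soft} find that regret lowers the best reserve price, we find that a seller with a free hand removes it.

With identical bidders, the solution reduces to one equation.

\begin{corollary}\label{cor:sym}
In Theorem~\ref{thm:main}, let all bidders share the same $F$ and $\kappa$, and define
\[
y(a)=\frac1n\sum_{k=0}^{n-1}F(a)^k\,F\big(\varphi^{-1}(a)\big)^{n-1-k}.
\]
It is optimal to break ties uniformly and to use a common level $a$, where $a=0$ if $y(0)\geq\lambda$, and $a$ is the unique solution of $y(a)=\lambda$ otherwise. If $\kappa(n-1)\geq1$, then $a>0$ and the object is always sold.
\end{corollary}

\paragraph{Revenue and welfare.}
Take two bidders with uniform values and $\kappa=1$.
Then $\varphi(v)=3v-2$ and the pool is $[1/4,3/4]$.
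Both values fall in the pool with probability $1/4$, and random allocation then wastes $1/12$ on average.
Total surplus is thus $2/3-1/48=31/48$.
Rents are $2\int_{3/4}^1(1-v)(2v-1)\,dv=2/48$, which leaves revenue of $29/48$.
Table~\ref{tab} compares this with two familiar formats.\footnote{In the first-price auction with reserve $r$ and an announced winning bid, the first-order condition is $v\beta'(v)=2(v-\beta(v))$ with $\beta(r)=r$. So $\beta(v)=2v/3+r^3/(3v^2)$, and revenue peaks at $r=1/e$.}

\begin{table}[ht]\centering
\caption{Two uniform bidders with $\kappa=1$}\label{tab}
\begin{tabular}{lcc}
\toprule
 & Revenue & Total surplus\\
\midrule
Second-price, Myerson's reserve & 0.417 & 0.583\\
First-price, winning bid announced, best reserve & 0.456 & 0.633\\
Optimal auction (Theorem~\ref{thm:main}) & 0.604 & 0.646\\
\midrule
First best & & 0.667\\
\bottomrule
\end{tabular}
\end{table}

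\section{Captive Bidders and Regretful Winners}\label{sec:ext}

We now revisit two assumptions:\ that a bidder can avoid feedback by staying away, and that only losers mind regret.

\subsection{When staying away is no refuge}

Call bidders \emph{captive} if staying away is just another message.
It yields no object and no payment, but the seller chooses the feedback that follows it, and the payoff is given by \eqref{eq:payoff}.
The constraint $U_i\geq0$ then disappears.

With captive bidders the seller could create as much regret as he liked by advertising large prizes, and then charge for relief.
To exclude this, we call an auction and its equilibrium \emph{plain} if payments are non-negative at every message profile and, in equilibrium, $t_i\leq v_iq_i$ almost surely.
Revenue is then at most the first-best surplus $\E[\max_i v_i]$.
Let there be $n\geq2$ identical bidders, who need not be regular, and write $G=F^{n-1}$.

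\begin{theorem}\label{thm:captive}
Suppose that bidders are captive and have loser regret.
\begin{enumerate}
\item Some plain auction earns $\E[\max_i v_i]$ if and only if
\begin{equation}\label{eq:full}
(1+\kappa)\int_v^1G(w)\,dw+\kappa\,v\,G(v)\leq\kappa\qquad\text{for all }v\in[0,1].
\end{equation}
In that case it can be done with a first-price auction, supplemented by wheels and hints, in which everyone bids her value.
\item Condition \eqref{eq:full} holds whenever $\kappa(n-1)\geq\max f/\min f$. For uniform values, it holds if and only if $\kappa(n-1)\geq1$.
\end{enumerate}
\end{theorem}

We prove this in Appendix~\ref{app:captive}.
In Theorem~\ref{thm:main}, the highest types keep a rent because the bids that they might imitate lose too rarely for a near miss to deter them.
With captive bidders the seller has a second instrument.
He can show these imitated types a price \emph{below} their bid, so that even their honest bids bring regret.
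A high type then bids her value, although winning earns her nothing, because it is the best way to avoid hearing what she missed.
The limit on this scheme is that the price shown cannot be negative, and this limit is \eqref{eq:full}.

The welfare comparison is stark.
In the example of Table~\ref{tab}, making bidders captive raises revenue from $0.604$ to $0.667$.
Bidders lose all of their material rent, and some of them now suffer regret as well.

\subsection{Discussion}

\paragraph{Winner regret.}
Return to bidders who can stay away.
One might hope that their fear of overpaying gives the seller a further lever.
It does not.

\begin{proposition}\label{prop:winner}
Suppose that bidders are regular and that the $\gamma_i\geq0$ are arbitrary.
\begin{enumerate}
\item No equilibrium of any auction earns more than $\Pi^*$.
\item Under the certain benchmark, the supremum of revenue is exactly $\Pi^*$.
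\end{enumerate}
\end{proposition}

Appendix~\ref{app:winner} proves part 2 by adding a little noise, so that a winner can never be sure that another bid would have won.

\paragraph{What remains open.}
Two cases are not settled here.
When winners mind regret and use the expected benchmark, we have only the upper bound $\Pi^*$.
When bidders are not regular, Proposition~\ref{prop:rent} still gives the exact minimal rent of every monotone rule, but we have not shown that a monotone rule is optimal.
Also, like \citet{Myerson}, we let the seller select the equilibrium and assume that he knows the bidders' preferences apart from their values.

\section{Conclusion}\label{sec:conc}

In the regret game of \citet{CFN}, people take away one another's ignorance by accident.
We have asked what happens when a seller does it by design.
His best policy is to show each loser a price equal to her own bid.
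This costs an honest bidder nothing and makes shading painful, and it leads to an auction with a pool of intermediate values and no reserve price.
If he can also reach those who stay away, and there are enough bidders, he needs to leave no information rent at all.

Our optimal auction asks a good deal of bidders, who must anticipate their feelings about an option that none of them uses.
We have not tested whether they do, and an experiment that switches the hints on and off would be a natural way to find out.
For policy, the results suggest that what a seller may tell people after a sale can matter as much as the prices he may charge.

\newpage
\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

We drop the subscript $i$ when only one bidder is involved.
We use twice the following part of Lebesgue's theorem:\ a non-decreasing function $W$ on $[0,1]$ is differentiable almost everywhere, and $W(v')-W(v)\geq\int_v^{v'}W'$ whenever $v<v'$.

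\subsection{Proof of Proposition~\ref{prop:rent}}\label{app:rent}

\paragraph{Part 1.}
Regret is non-negative, so $u\geq U$.
Fix $v<v'$, and let type $v'$ copy the possibly mixed strategy of type $v$.
The distribution of messages, outcomes, feedback and posteriors is the same for both.
The expected material payoff of $v'$ is $u(v)+(v'-v)x(v)$.

Every counterfactual payoff in \eqref{eq:H} rises by at most $v'-v$ when $v$ is replaced by $v'$.
The same is then true of $H$, under either benchmark.
After a loss the realised payoff is unchanged, so regret rises by at most $v'-v$.
After a win the realised payoff rises by $v'-v$, so regret does not rise.
Since copying cannot be profitable,
\begin{equation}\label{eq:mimic}
U(v')\geq U(v)+(v'-v)\,g\big(x(v)\big)\qquad\text{for all }v<v'.
\end{equation}

Let $W(v)=\inf_{w\geq v}U(w)$.
This function is non-decreasing, and $0\leq W\leq U$ because a bidder can stay away.
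We claim that
\[
W(v')-W(v)\geq(v'-v)\,g\big(x(v)\big)^+\qquad\text{for all }v<v'.
\]
If $g(x(v))\leq0$, this is monotonicity.
If $g(x(v))>0$, then for every $w\geq v'$, \eqref{eq:mimic} gives $U(w)\geq W(v)+(v'-v)g(x(v))$, and we take the infimum over $w$.
Hence $W'\geq g(x)^+$ almost everywhere, and $U(v)\geq W(v)\geq W(0)+\rho(v)\geq\rho(v)$. \qed

\paragraph{Part 2.}
We start with the wheel.

\begin{lemma}\label{lem:wheel}
Without a hint, every point of the wheel has expected price $1$.
Suppose that a bidder is shown a point $z$ at a known distance $r\in[0,1]$ from $\xi$, on a uniformly random side, and that all her other information is independent of $\xi$ and of the side.
Then $z$ has price $r$ for certain, and every point has conditional expected price at least $r$.
\end{lemma}

\begin{proof}
Let $d$ denote arc distance.
For a fixed point $z'$, $d(z',\xi)$ is uniform on $[0,2]$, which gives the first claim.
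Write $z=\xi+\eta r$, with $\eta=\pm1$ equally likely.
As $\xi$ is uniform, $z$ is independent of $\eta$.
So, given $z$, the hidden point is $z-r$ or $z+r$ with equal probability.
These points are at distance $2r$ from each other, because $2r$ is at most half the circumference.
By the triangle inequality, $\frac12d(z',z-r)+\frac12d(z',z+r)\geq r$ for every $z'$.
\end{proof}

Suppose that all rivals bid their values.
A bid $b$ wins if $b>c$ and loses if $b<c$.
So $x$ is non-decreasing, and
\[
\E\big[(b-c)\mathbf 1\{b\text{ wins}\}\big]=\E\big[(b-c)^+\big]=\int_0^bx(w)\,dw .
\]
Since $0\leq g(x)^+\leq x$, we have $\theta(b)\in[0,1]$, and the price \eqref{eq:price} lies in $[c,b]$.
That price equals $b-\theta(b)(b-c)$.
The expected material payoff of type $v$ from bidding $b$ is therefore $\rho(b)+(v-b)x(b)$.

Suppose that type $v$ bids $v$ and loses.
Then $c\geq v$, so any bid that would have won would have cost at least $v$.
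By Lemma~\ref{lem:wheel}, every point of the wheel has an expected price of at least $v$.
Thus $H=0$ under the expected benchmark.
The same holds under the certain benchmark, as an essential infimum never exceeds a mean.
So there is no loser regret, and truthful bidding yields $\rho(v)$.

Now consider deviations.
If $b<v$, the hint gives a loser regret of at least $v-b$ under either benchmark.
Her total payoff is at most
\[
\rho(b)+(v-b)x(b)-\kappa\big(1-x(b)\big)(v-b)=\rho(b)+(v-b)\,g\big(x(b)\big)\leq\rho(v),
\]
because $g(x(w))^+\geq g(x(b))$ for $w\geq b$.
If $b>v$, her total payoff is at most $\rho(b)-(b-v)x(b)\leq\rho(v)$, because $g(x(w))^+\leq x(w)\leq x(b)$ for $w\leq b$.
Picking a point yields at most $v-1\leq0$, and staying away yields $0$.
Since $\rho(v)\geq0$, no deviation is profitable. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:sym}}\label{app:main}

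Each $\varphi_i$ is continuous and strictly increasing, with $\varphi_i(0)<0$, $\varphi_i(1)=1$, and $\varphi_i(v)<v$ for $v<1$.
So $\varphi_i^{-1}$ is well defined and continuous on $[0,1]$, and $\bar a_i>a_i$ whenever $a_i<1$.
The score is continuous and non-decreasing in $v$, is strictly increasing outside the pool, and satisfies $\max\{\varphi_i(v),0\}\leq\psi_i(v;a_i)\leq v$.
Write $D(a)$ for the expression minimised in part 1 of the theorem.

\paragraph{Step 1: revenue is at most $D(a)$ for every $a$.}
Take any equilibrium of any auction.
Its revenue is $\Pi=\sum_i\E[v_ix_i(v_i)-u_i(v_i)]$.
By Fubini's theorem and the definitions of $g_i$ and $\varphi_i$,
\[
\E[\rho_i(v_i)]=\E\Big[\frac{1-F_i(v_i)}{f_i(v_i)}\,g_i(x_i(v_i))^+\Big]=\E\big[(v_i-\varphi_i(v_i))(x_i(v_i)-\lambda_i)^+\big].
\]
Suppressing arguments, we obtain
\begin{align}
\Pi&\leq\sum_i\E\big[v_ix_i-(v_i-\varphi_i)(x_i-\lambda_i)^+\big]\label{eq:c1}\\
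&\leq\sum_i\E\big[v_ix_i-(v_i-\psi_i)(x_i-\lambda_i)\big]=\E\Big[\sum_i\psi_iq_i\Big]+\sum_i\lambda_i\E[v_i-\psi_i]\label{eq:c2}\\
&\leq D(a).\label{eq:c3}
\end{align}
Here \eqref{eq:c1} is part 1 of Proposition~\ref{prop:rent}.
Inequality \eqref{eq:c2} holds because $0\leq v_i-\psi_i\leq v_i-\varphi_i$.
Inequality \eqref{eq:c3} holds because scores are non-negative and $\sum_iq_i\leq1$.

\paragraph{Step 2: choosing the levels.}
For $a\in[0,1]^n$, let $\Sigma(a)$ be the non-empty set of priority orders in which $i$ is ahead of $j$ whenever $a_i>a_j$.
For any order $\sigma$, define
\[
y_i(a,\sigma)=\prod_{j\text{ ahead of }i}F_j(a_i)\prod_{j\text{ behind }i}F_j\big(\varphi_j^{-1}(a_i)\big).
\]
If $\sigma\in\Sigma(a)$, this is the probability that a bid in $i$'s pool comes first when rivals are truthful and ties are broken by $\sigma$.
Indeed, if $j$ is ahead of $i$ then $a_j\geq a_i$, and $\psi_j<a_i$ exactly when $v_j<a_i$.
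If $j$ is behind $i$ then $a_j\leq a_i$, and $\psi_j\leq a_i$ exactly when $v_j\leq\varphi_j^{-1}(a_i)$.

Let $Y(a)$ be the convex hull of the vectors $y(a,\sigma)$ with $\sigma\in\Sigma(a)$.
There are finitely many orders, each $y(\cdot,\sigma)$ is continuous, and each set $\{a:\sigma\in\Sigma(a)\}$ is closed.
Hence $Y$ has a closed graph and non-empty convex values.
Let $P$ be the coordinatewise projection onto $[0,1]^n$, and let $\lambda=(\lambda_1,\dots,\lambda_n)$.
By Kakutani's theorem, the correspondence
\[
(a,y)\mapsto\{P(a+\lambda-y)\}\times Y(a)
\]
on $[0,1]^n\times[0,1]^n$ has a fixed point $(a,y)$.

If $a_i=1$, the fixed point condition requires $y_i\leq\lambda_i<1$.
But $y_i(a,\sigma)=1$ for every $\sigma$ when $a_i=1$.
So $a_i<1$ for all $i$.
The fixed point condition then gives $y_i\geq\lambda_i$, with equality if $a_i>0$.

Define a scoring rule as follows.
Draw $\sigma\in\Sigma(a)$ using weights that generate $y\in Y(a)$, and rank bids by score and then by $\sigma$.
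If the first bid belongs to $i$ and lies outside her pool, she wins.
If it lies in her pool, she wins when an independent coin with success probability $\lambda_i/y_i$ succeeds, and otherwise the object is unsold.
The coin can fail only if $a_i=0$, in which case the highest score is zero.

Every type in $i$'s pool now wins with probability $\lambda_i$.
The rule is also monotone.
Raising a winning bid within the pool changes nothing.
Any other increase raises the score strictly, and so keeps the bid first.
Such an increase can end in the pool only if $a_i>0$, and then the coin cannot fail.

\paragraph{Step 3: the bound is attained.}
Take any monotone scoring rule with levels $a\in[0,1)^n$ and with $x_i=\lambda_i$ on each pool, and build the near miss auction on it.
By part 2 of Proposition~\ref{prop:rent}, \eqref{eq:c1} is an equality.
Below the pool, $\psi_i=v_i$ and $x_i\leq\lambda_i$.
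On the pool, $x_i=\lambda_i$.
Above the pool, $\psi_i=\varphi_i$ and $x_i\geq\lambda_i$.
So \eqref{eq:c2} is an equality.
The object goes to a highest score whenever that score is positive, so \eqref{eq:c3} is an equality.
Revenue is therefore $D(a)$.
By Step 1, this is both the maximal revenue and the minimum of $D$.

For $b\leq\bar a_i$ we have $\rho_i(b)=0$, so the winner pays her bid.
A type $v\geq a_i$ wins with probability at least $\lambda_i$.
A type $0<v<a_i$ wins whenever all rival values are below $v$, because $\psi_j\leq v_j$.
This proves parts 1 and 2.

\paragraph{Step 4: uniqueness.}
Fix the levels $a$ from Step 2, and take any equilibrium that earns $\Pi^*=D(a)$.
Then \eqref{eq:c1}--\eqref{eq:c3} are all equalities.
From \eqref{eq:c1}, $u_i=U_i$ almost everywhere, so there is almost surely no loser regret.

In the interior of the pool, $0<v_i-\psi_i<v_i-\varphi_i$.
Equality in \eqref{eq:c2} thus forces $x_i=\lambda_i$ almost everywhere on the pool.

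Each rival's score has at most one atom.
So almost every type outside the pool has a positive score that ties with probability zero.
Equality in \eqref{eq:c3} forces such a type to win exactly when her score is the highest.

Hence $x_i$ agrees almost everywhere with the winning probability of Step 2.
That function is positive on $(0,1]$ and constant on a non-degenerate interval, which gives part 3. \qed

\paragraph{Corollary~\ref{cor:sym}.}
With a common level, every order belongs to $\Sigma(a)$.
Under a uniformly drawn order, the number of bidders ahead of $i$ is uniform on $\{0,\dots,n-1\}$.
So a bid in the pool comes first with probability $y(a)$.
If $n=1$, then $y\equiv1$ and we take $a=0$.
If $n\geq2$, then $y$ is continuous and strictly increasing, with $y(1)=1$.
In each case the stated level is below $1$ and satisfies $y(a)\geq\lambda$, with equality if $a>0$.
The rule at the end of Step 2 can thus be built with this level, and Step 3 applies.
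If $\kappa(n-1)\geq1$, then $y(0)<1/n\leq\lambda$, so $a>0$ and the coin never fails. \qed

\subsection{Proof of Theorem~\ref{thm:captive}}\label{app:captive}

\paragraph{Necessity.}
Suppose that a plain auction earns $\E[\max_iv_i]$.
Then almost surely a highest value wins and $t_i=v_iq_i$ for all $i$.
Fix a bidder.
For almost all $v$ we have $x(v)=G(v)$ and $u(v)=0$, and a loser pays nothing.
Payments are never negative, so $H\leq v$, and a loser's regret is at most $v$.
For almost all $v$, then,
\begin{equation}\label{eq:sandwich}
-\kappa v\big(1-G(v)\big)\leq U(v)\leq0 .
\end{equation}

The derivation of \eqref{eq:mimic} did not use $U\geq0$, so it remains valid.
It shows that $W(v)=U(v)+\kappa v$ satisfies $W(v')-W(v)\geq(v'-v)(1+\kappa)x(v)$ for $v<v'$.
So $W$ is non-decreasing, with $W'\geq(1+\kappa)G$ almost everywhere.
If $v<v'$ both satisfy \eqref{eq:sandwich}, then
\[
\kappa v'-\kappa vG(v)\geq W(v')-W(v)\geq(1+\kappa)\int_v^{v'}G(w)\,dw .
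\]
Letting $v'\to1$ gives \eqref{eq:full} for almost all $v$, and hence for all $v$ by continuity.

\paragraph{Sufficiency.}
Let $J(v)=\int_v^1g(G(w))\,dw$ and $V(v)=-J(v)^+$.
Condition \eqref{eq:full} can be rewritten as $J(v)\leq\kappa v(1-G(v))$.
It therefore implies that
\[
r(b)=b+\frac{V(b)}{\kappa\,(1-G(b))}\in[0,b]\qquad\text{for }b<1 .
\]
Set $r(1)=1$.
The function $J$ is concave, vanishes at $1$, is positive just below $1$, and has $J(0)\leq0$.
So there is $\tau\in[0,1)$ with $J\leq0$ on $[0,\tau]$, $J(\tau)=0$, and $J>0$ on $(\tau,1)$.
Moreover, $g(G(\tau))=-J'(\tau)\leq0$.

Run a first-price auction with no reserve, keeping the wheels and rule 2 of the near miss auction.
Give a loser who bid $b$ a hint at distance $r(b)$.
Show a bidder who stays away her hidden point.
Payments are never negative.

Suppose that rivals bid their values.
If type $v$ bids $v$ and loses, any winning bid would have cost at least $v$.
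By Lemma~\ref{lem:wheel}, her regret is exactly $v-r(v)$.
Truthful bidding thus yields $-\kappa(1-G(v))(v-r(v))=V(v)$.

If she bids $b$, her regret on losing is at least $(v-r(b))^+$.
This is at least $0$ and at least $v-r(b)$, so her total payoff $T$ satisfies both
\[
T\leq(v-b)G(b)\qquad\text{and}\qquad T\leq V(b)+(v-b)\,g(G(b)).
\]
We check that $T\leq V(v)$, using the fact that $g(G(\cdot))$ is increasing and is non-positive on $[0,\tau]$.
\begin{itemize}
\item If $v\leq\tau$ and $b\geq v$, the first bound gives $T\leq0=V(v)$.
\item If $v\leq\tau$ and $b<v$, the second bound gives $T\leq0=V(v)$.
\item If $v>\tau$ and $b\geq\tau$, the second bound gives $T\leq V(b)+\int_b^vg(G(w))\,dw=V(v)$.
\item If $v>\tau$ and $b<\tau$, the second bound gives $T\leq(v-\tau)g(G(b))\leq\int_\tau^vg(G(w))\,dw=V(v)$.
\end{itemize}
Picking a point yields $v-1$, which is at most $V(v)$ because $g(G)\leq1$.
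Staying away yields $-\kappa v$, which is at most $V(v)$ by \eqref{eq:full}.
So truthful bidding is an equilibrium.
It is plain, and it earns $\E[\max_iv_i]$.

\paragraph{Part 2.}
Let $Q(v)$ be the left side of \eqref{eq:full}.
Then $Q(1)=\kappa$ and
\[
Q'(v)=F(v)^{n-2}\big(\kappa(n-1)\,vf(v)-F(v)\big).
\]
We have $F(v)\leq v\max f$ and $vf(v)\geq v\min f$.
So if $\kappa(n-1)\geq\max f/\min f$, then $Q'\geq0$ and \eqref{eq:full} holds.
For uniform values, $Q'(v)=v^{n-1}(\kappa(n-1)-1)$.
If $\kappa(n-1)<1$, then $Q(0)>Q(1)=\kappa$ and \eqref{eq:full} fails. \qed

\subsection{Proof of Proposition~\ref{prop:winner}}\label{app:winner}

Step 1 of Appendix~\ref{app:main} uses only part 1 of Proposition~\ref{prop:rent}, which holds for all $\gamma_i\geq0$.
This proves part 1.

For part 2, fix $\varepsilon\in(0,1)$ and start from the optimal scoring rule, with winning probabilities $x_i$.
Independently for each bidder, draw an integer $k\geq1$ with probability $2^{-k}$, partition $[0,1]$ into $k$ intervals of equal length, and declare each interval \emph{void} independently with probability $\varepsilon$.
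If the bid chosen by the scoring rule is void, the object is unsold.
A bid $b$ now wins with probability $x_i^\varepsilon(b)=(1-\varepsilon)x_i(b)$.

Define $\rho_i^\varepsilon$ from $x_i^\varepsilon$ by \eqref{eq:rho}.
Charge a winner $b-\rho_i^\varepsilon(b)/x_i^\varepsilon(b)$, reading $0/0$ as $0$.
This price lies in $[0,b]$, because $\rho_i^\varepsilon(b)\leq b\,x_i^\varepsilon(b)$.
Keep the wheels and hints of the near miss auction, and tell a bidder nothing beyond her own outcome and any hint.

Suppose that type $v$ bids $v$ against truthful rivals.
Her realised material payoff is non-negative.
Any bid $b\neq v$ lies in a different interval from $v$ once $k$ is large.
So $b$ is void with positive probability both when $v$ is void and when it is not.
Her feedback depends on the voiding only through the status of her own bid.
Hence $b$ is void with positive posterior probability, and the essential infimum of its payoff is at most zero.
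By Lemma~\ref{lem:wheel}, no point of the wheel guarantees a positive payoff either.
She therefore has no regret under the certain benchmark, whether she wins or loses, and she obtains $\rho_i^\varepsilon(v)$.

A bid of $b$ gives her an expected material payoff of $\rho_i^\varepsilon(b)+(v-b)x_i^\varepsilon(b)$, and a regret of at least $(v-b)^+$ when she loses.
Winner regret can only lower the payoff from a deviation.
The deviation bounds in Appendix~\ref{app:rent} thus apply with $x_i^\varepsilon$ and $\rho_i^\varepsilon$, and truthful bidding is an equilibrium.
Since $\rho_i^\varepsilon\leq\rho_i$ and $\sum_i\E[v_ix_i]\leq1$, its revenue is
\[
\sum_i\E\big[v_ix_i^\varepsilon-\rho_i^\varepsilon\big]\geq(1-\varepsilon)\sum_i\E[v_ix_i]-\sum_i\E[\rho_i]\geq\Pi^*-\varepsilon .
\]
Letting $\varepsilon\to0$ completes the proof. \qed

\end{document}
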